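\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\del}{\partial}
\newcommand{\bX}{{\del X}}
\newcommand{\cinf}{C^\infty}
\newcommand{\cinfd}{\dot C^\infty}
\newcommand{\sxx}{{X\mathbin{\tilde\times}X}}
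\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Analytic dependence on the metric]{Analytic dependence and sharp
regularity in scattering theory for asymptotically hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an asymptotically hyperbolic metric in dimension $n+1$ with a $C^\alpha$
compactification, we continue the resolvent to the half-plane
$\re\zeta>(n-\alpha)/2$, minus a discrete set, as a jointly meromorphic function
of $\zeta$ and the metric. We show that this half-plane is optimal. For smooth
metrics, the resolvent and scattering operator are analytic in the topologies in
which Borthwick proved them continuous.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth compact manifold of dimension $n+1\ge2$, with boundary
defining function $\rho$. A metric $g=\rho^{-2}h$ on the interior $X^\circ$ is
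asymptotically hyperbolic if $h$ is a Riemannian metric on $X$ and $|d\rho|_h=1$
on $\bX$. We call $g$ smooth, or $C^\alpha$, when $h$ is. For smooth $g$, Mazzeo
and Melrose \cite{MM} showed that the resolvent
$$
R_\zeta(g)=[\Delta_g-\zeta(n-\zeta)]^{-1}
$$
continues meromorphically to $\bbC\setminus\frac12(n-\bbN)$, where
$\bbN=\{1,2,\dots\}$. Guillarmou \cite{Gu} extended the continuation across
$\frac n2-\bbN$, and showed that poles can accumulate at the remaining points
$\frac{n-1}2-\bbN_0$. The scattering operator $S_\zeta(g)$ takes $f$ to $f'$
when $\Delta_g-\zeta(n-\zeta)$ annihilates a function with leading terms
$\rho^{n-\zeta}f+\rho^\zeta f'$; see \cite{JS}, \cite{GZ}.

Borthwick \cite{B} proved that $R_\zeta$ and $S_\zeta$ are continuous functions
of $g$ in the $\cinf$ topology, for fixed $\zeta\ne n/2$ away from the poles. We
will replace continuity by analyticity, follow the operators through their
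poles, and find the exact number of derivatives of the metric that is needed.

For $\alpha>0$ give $\calA^\alpha=C^\alpha(X)+\rho^\alpha L^\infty(X)$ the norm
of a sum of Banach spaces. Let $\calM^\alpha$ be the set of asymptotically
hyperbolic metrics for which $h$ is uniformly positive and has components in
$\calA^\alpha$. It contains the $C^\alpha$ metrics, but in the interior its
elements need only be measurable. Holomorphy in $g$ will refer to a
complexification $\calM^\alpha_\bbC$, defined in \S\ref{spsec}. Put
$L^2=L^2(X,dg)$ and
$$
\Omega_\alpha=\{\re\zeta>\tfrac{n-\alpha}2\}\setminus(\tfrac{n-1}2-\bbN_0).
$$

\begin{theorem}\label{mainthm}
Let $\alpha>0$. For every $g\in\calM^\alpha$ the resolvent continues
meromorphically to $\Omega_\alpha$, with poles of finite rank. The continuation
is jointly meromorphic in the following sense. Near any
$(g_0,\zeta_0)\in\calM^\alpha\times\Omega_\alpha$ there is a holomorphic scalar
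function $\Theta(g,\zeta)$, with $\Theta(g,\cdot)\not\equiv0$ for each $g$, such
that for $M>\frac n2+|\re\zeta_0-\frac n2|$ the map
$$
(g,\zeta)\mapsto\Theta(g,\zeta)R_\zeta(g)\in\mathcal L(\rho^ML^2,\rho^{-M}L^2)
$$
is holomorphic near $(g_0,\zeta_0)$. If $\zeta\notin\frac n2-\bbN$, then
$\Theta(g,\zeta)=0$ exactly when $\zeta$ is a pole of $R_\cdot(g)$.
\end{theorem}

So the resonances in $\Omega_\alpha\setminus(\frac n2-\bbN)$ are locally the
roots of a polynomial whose coefficients are analytic on $\calM^\alpha$. Every
$\alpha>0$ is enough to cross the continuous spectrum and the threshold
$\zeta=n/2$. Theorem \ref{scthm} is the corresponding result for $S_\zeta$.

For smooth metrics, analyticity holds in the strong topologies of \cite{B},
which control every coefficient in the boundary expansions of the kernels. Let
$\calK_\zeta$ be the Mazzeo--Melrose class
$\tilde\Psi^{-2}_{\zeta,\zeta,0}+\Psi_{\zeta,\zeta}$, with a logarithmic term
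admitted when $2\zeta\in\bbZ$ (see \S\ref{kersec}). Let $\Psi^m(\bX)$ be the
space of classical pseudodifferential operators of order $m$.

\begin{theorem}\label{kerthm}
Let $\zeta\notin\frac12(n-\bbN)$, and let $g_0$ be a smooth metric for which
$\zeta$ is not a pole. Then $g\mapsto R_\zeta(g)\in\calK_\zeta$ is holomorphic
on a neighborhood of $g_0$ in the space of smooth complex metrics. If
$2\zeta\notin\bbZ$, so is $g\mapsto S_\zeta(g)\in\Psi^{2\zeta-n}(\bX)$.
\end{theorem}

The half-plane in Theorem \ref{mainthm} cannot be enlarged. Write $\cinfd(X)$
for the smooth functions that are flat at $\bX$.

\begin{theorem}\label{sharpthm}
Let $\alpha>0$.

\textup{(i)} Suppose that $\re\zeta\le\frac{n-\alpha}2$, that
$2\zeta\notin\bbZ$, and that $\zeta$ is not a pole for the smooth metric $g$.
Then there are smooth metrics $g_j\to g$ in $C^\alpha$, for which $\zeta$ is not
a pole, and functions $f_j\in\cinf_c(X^\circ)$, such that $f_j\to0$ in
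$\cinfd(X)$ while $R_\zeta(g_j)f_j$ has a nonzero limit in
$L^2_{\rm loc}(X^\circ)$.

\textup{(ii)} For a residual set of metrics in the $C^\alpha$ closure of the
smooth ones, the line $\re\zeta=\frac{n-\alpha}2$ is a natural boundary: the
kernel of $R_\zeta$ has no meromorphic continuation across any point of it, even
as an extendible distribution on $X\times X$.
\end{theorem}

\begin{corollary}
Let $2\zeta\notin\bbZ$ and $\alpha>0$. Give the $C^\alpha$ topology to the
smooth metrics for which $\zeta$ is not a pole. If $\alpha>n-2\re\zeta$, the
kernel of $R_\zeta(g)$ is an analytic function of $g$ with values in the
extendible distributions. If $\alpha\le n-2\re\zeta$, it is nowhere continuous.
\end{corollary}

We do not determine the weakest topology at the individual points of
$\frac12(n-\bbN)$, where the behavior can be different (see the end of
\S\ref{rsosec}).

Several kinds of perturbation have been treated since \cite{B}. Borthwick and
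Perry \cite{BP} applied Agmon's theory \cite{Ag} to perturbations by potentials.
Holomorphic families of compactly supported metric perturbations appear in
\cite{BCHP}, for manifolds that are hyperbolic near infinity. For smooth
\emph{even} metrics, Vasy \cite{Va} (see also \cite{Zw}) obtains $R_\zeta$ by
inverting a Fredholm family on Sobolev spaces, which gives stability under
perturbations that preserve evenness. Warnick \cite{Wa} showed, for potentials
on de Sitter space, that deeper resonances are sensitive to more derivatives of
the perturbation. The theorems above assume no evenness, and they allow the
conformal infinity to vary. In Theorem \ref{mainthm} it need only be H\"older
continuous.

As in Vasy's method, we factor out $\rho^\zeta$ and impose the outgoing
condition through regularity at $\bX$. We keep the original smooth structure,
however, and obtain an operator of the degenerate elliptic type studied by
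Goulaouic and Shimakura \cite{GS}. Our spaces are a boundary version of the
pointwise classes of Calder\'on and Zygmund \cite{CZ}, and the main estimate is
proved by Simon's scaling argument \cite{Si}. The perturbations used for Theorem
\ref{sharpthm} are resonant in the manner of the Wigner--von Neumann potential.

\section{The hyperbolic model}\label{modsec}

Throughout the paper
$$
s=\tfrac n2-\zeta,\qquad \lambda=\zeta(n-\zeta),\qquad P_\zeta=\Delta_g-\lambda.
$$
Use coordinates $z=(z_0,\dots,z_n)=(x,y)$ on the half-space $x>0$. Let
$(a^{ij})$ be a constant complex symmetric matrix with $\re a>0$ and $a^{00}=1$.
For the dual metric $x^2a$ we have
$$
P_\zeta=-x^2a^{ij}\del_i\del_j+(n-1)xa^{0j}\del_j-\lambda .
$$
The operator $L^0=x^{-\zeta}P_\zeta x^\zeta$ commutes with dilations and with
translations in $y$. It sends polynomials to polynomials divisible by $x$,
without raising the degree. On functions of $x$ alone it equals
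$-x\del_x(x\del_x-2s)$.

The following Liouville theorem is the source of both conditions defining
$\Omega_\alpha$.

\begin{proposition}\label{liouville}
Let $\beta>0$ be a noninteger, $m=\lfloor\beta\rfloor$, and
$\zeta\in\Omega_\beta$. If $L^0V=0$ and $|\nabla^{m+1}V|\le Cx^{\beta-m-1}$ on
the half-space, then $V$ is a polynomial of degree at most $m$.
\end{proposition}

\begin{proof}
The hypothesis on $\zeta$ says that $2\re s<\beta$ and that $2s$ is not a
positive odd integer. The derivatives of $V$ of order at most $m+1$ are
polynomially bounded on $x\ge x_0>0$, so we may take the Fourier transform in
$y$.

For $\xi\ne0$ put $b=\sum_{j\ge1}a^{0j}\xi_j$ and
$c=\sum_{j,k\ge1}a^{jk}\xi_j\xi_k$. The equation $\mu^2+2ib\mu-c=0$ has no
purely imaginary root, since $\re a>0$. Deforming $a$ to the identity shows that
its roots satisfy $\re\mu_-<0<\re\mu_+$. Write $\mu_\pm=-ib\pm\kappa$, so that
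$\re\kappa>0$. The transformed equation has the solutions
$$
k=e^{-ibx}x^sK_s(\kappa x),\qquad l=e^{-ibx}x^sI_s(\kappa x),
$$
with Wronskian $e^{-2ibx}x^{2s-1}$. Thus $\hat V=A(\xi)k+A'(\xi)l$ on
$\xi\ne0$, for distributions $A,A'$, and
$$
A'=e^{2ibx}x^{1-2s}(k\,\del_x\hat V-\hat V\,\del_xk).
$$
As $x\to\infty$, the functions $e^{2ibx}k$ and $e^{2ibx}\del_xk$ decay like
$e^{-\mu_+x}$ up to powers of $x$, and so do their $\xi$-derivatives. Hence
$A'=0$.

The series for $K_s$ give
$$
k=\begin{cases}
k_1+x^{2s}k_2,& s\notin\bbZ,\\
k_1+x^{2s}(\log x)k_2,& s\in\bbN_0,\\
(\log x)k_1+x^{2s}k_2,& -s\in\bbN,
\end{cases}
$$
where $k_1,k_2$ are entire in $x$ and smooth in $\xi$, and $k_2|_{x=0}$ never
vanishes. In the first case $2s\notin\bbN_0$, and in the second $2s\le m$. So in
every case $x^{m+1-2s}\del_x^{m+1}k$ converges as $x\to0$, locally in $\cinf$,
to a nowhere vanishing function of $\xi$. But
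$x^{m+1-2s}\del_x^{m+1}V=O(x^{\beta-2\re s})$ tends to zero uniformly. Therefore
$A=0$.

It follows that $\nabla^{m+1}V$ is a polynomial in $y$. Being bounded in $y$, it
is independent of $y$. Then $\nabla_yV$ is a polynomial in $(x,y)$, and $V$ is a
polynomial plus a function $v(x)$. Now $x\del_x(x\del_x-2s)v$ is a polynomial
vanishing at $0$. So, modulo polynomials, $v$ is a multiple of $x^{2s}$ if
$2s\notin\bbN_0$ and of $x^{2s}\log x$ if $2s\in\bbN_0$. The bound as $x\to0$
forces this multiple to vanish. Thus $V$ is a polynomial, and the bound as
$x\to\infty$ gives $\nabla^{m+1}V=0$.
\end{proof}

When $a$ is the identity, the half-space compactifies to the hyperbolic ball
$\bbB$. The hypergeometric formula for its resolvent \cite[\S2]{B} shows that
there are no poles outside $\frac12(n-\bbN)$.

\section{Function spaces and complex metrics}\label{spsec}

\subsection{Taylor expansions at the boundary}
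After multiplying $\rho$ by a constant, we may fix a collar $[0,8)\times\bX$ on
which $x=\rho$, and a smooth positive density $dz$ on $X$ that is a product on
the collar. For each $p\in\bX$ take coordinates $y$ centered at $p$ and defined
for $|y|<8$, with $dz=dx\,dy$. We take them to be translates of the charts of a
finite atlas. In these coordinates put
$$
U_{p,r}(z)=U(rz)\quad(0<r\le1),\qquad B=\{\tfrac12<x<2,\ |y|<1\}.
$$
For $k\in\{-1,0,1\}$, let $\calW_k$ be the space of distributions on $X^\circ$
with finite norm
$$
\norm U_{H^k(\rho>1)}+\sup_{p,r}\norm{U_{p,r}}_{H^k(B)} .
$$

From now on $\beta$ is a noninteger and $m=\lfloor\beta\rfloor$. For $\beta>0$,
we say that $U\in\calJ^\beta_k$ if there are polynomials $T_pU$ of degree at
most $m$ such that
$$
\norm U_{\calJ_k^\beta}=\norm U_{H^k(\rho>1)}+
\sup_p\Bigl(|T_pU|+\sup_r r^{-\beta}\norm{(U-T_pU)_{p,r}}_{H^k(B)}\Bigr)<\infty .
$$
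Here $|T|$ is the largest modulus of a coefficient of $T$. The polynomials are
unique, and we define the boundary value by $U_\del(p)=T_pU(0)$. For $\beta<0$
we set $\calJ_k^\beta=\rho^\beta\calW_k$.

If $q\in\bX$ has $|y(q)|\le r$ in the chart at $p$, then the boxes of size $r$
over $p$ and $q$ share a ball of radius comparable to $r$. All norms on
polynomials of degree $m$ are equivalent, and changing the chart alters a
polynomial by $O(r^{m+1})$. Hence
\begin{equation}\label{compat}
|T_pU-T_qU|\le Cr^\beta\norm U_{\calJ^\beta_k}\quad\text{on }|z|\le r .
\end{equation}
By a covering argument, we may therefore change the atlas, or replace $B$ by any
larger relatively compact open subset of the half-space (for small $r$), at the
cost of a constant.

\begin{lemma}\label{spaces}
Let $\beta>0$.

\textup{(a)} Smooth functions multiply $\calJ^\beta_k$, and $\calA^\alpha$
multiplies $\calJ^\beta_0$ if $\alpha>\beta$. The fields $x\del_j$ map
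$\calJ^\beta_k$ to $\calJ_{k-1}^\beta$ for $k\ge0$, with boundary value zero.
Also $\rho\calJ_k^{\beta-1}\subset\calJ_k^\beta$.

\textup{(b)} The map $U\mapsto U_\del$ is bounded from $\calJ^\beta_k$ to
$C^\beta(\bX)$, and its kernel is $\rho\calJ_k^{\beta-1}$. It has a bounded
right inverse $\calE:C^\beta(\bX)\to\calJ_1^\beta$ that does not depend on
$\beta$.

\textup{(c)} $\calJ_k^\beta$ is a Banach space, and
$\calJ^\beta_1\subset\calJ_0^{\beta'}$ is compact for $m<\beta'<\beta$.
\end{lemma}

\begin{proof}
For (a), apply each operation to $T_pU$ and to the remainder, and discard terms
of degree greater than $m$. An element of $\calA^\alpha$ is a polynomial plus
$O(|z|^\beta)$ near each $p$.

By (\ref{compat}), the polynomials $T_pU(0,y)$ satisfy Whitney's compatibility
conditions. So $U_\del\in C^\beta$, and these are its Taylor polynomials. If
$U_\del=0$, then every $T_pU$ is divisible by $x$, which identifies the kernel.
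In a chart put $\calE f(x,y)=\int f(y+xv)\phi(v)\,dv$, where $\phi\in\cinf_c$
has integral one, and patch with cutoffs. This formula takes polynomials to
polynomials. It takes a remainder $O(|y|^\beta)$ to a function whose rescaling
is $O(r^\beta)$ in $C^1(B)$. This proves (b).

Iterating (b) gives a topological direct sum
$$
\calJ_k^\beta=\bigoplus_{j=0}^m\rho^j\calE\,C^{\beta-j}(\bX)\ \oplus\
\rho^\beta\calW_k .
$$
Part (c) follows from the theorems of Arzel\`a--Ascoli and Rellich.
\end{proof}

\subsection{Complex metrics}
We use the dual metric $a=h^{-1}$ as the parameter. Let $\calM^\alpha_\bbC$ be
the set of complex symmetric tensors $a$, with components in $\calA^\alpha$,
such that $a(d\rho,d\rho)=1$ on $\bX$ and
$$
\re a\pm(n+3)\im a\quad\text{are uniformly positive definite.}
$$
This is a convex open subset of a complex affine Banach space, whose real points
correspond to $\calM^\alpha$. Its smooth elements are the smooth complex metrics
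of Theorem \ref{kerthm}. Write $dh=w\,dz$, so that $w=(\det a)^{-1/2}$ in our
coordinates. Then $|\arg w|\le\frac{n+1}{2(n+3)}$ and
$|\arg a(v,\bar v)|\le\frac1{n+3}$ for complex $v\neq0$. Hence $\re w$ and
$\re(wa)$ are uniformly positive.

A map between open subsets of Fr\'echet spaces is called holomorphic if it is
continuous and holomorphic on complex lines. It is enough that the map be
locally bounded in each seminorm, and that its composition with each member of a
separating family of continuous functionals be holomorphic on lines \cite{GE}.
For example, if $a=a_1+\rho^\alpha a_2$ with $a_1\in C^\alpha$ and $a_2$
bounded, then $w(a)=w(a_1)+O(\rho^\alpha)$ near $\bX$, and $w(a)$ is bounded
elsewhere. So $a\mapsto w\in\calA^\alpha$ is holomorphic. The same argument
applies to $a\mapsto h$ and its inverse.

\subsection{The conjugated operator}
Put $Q_\zeta=\rho^{-\zeta}wP_\zeta\,\rho^\zeta$. In the collar,
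\begin{equation}\label{Qdef}
Q_\zeta=-\bigl(x\del_i+(\zeta-n)\delta^0_i\bigr)\,wa^{ij}\,
\bigl(x\del_j+\zeta\delta^0_j\bigr)-\lambda w .
\end{equation}
No derivatives of the metric are needed to define this operator from
$H^1_{\rm loc}$ to $H^{-1}_{\rm loc}$. For $0<\beta<\alpha$, Lemma \ref{spaces}
shows that it maps $\calJ_1^\beta$ to $\calJ^\beta_{-1}$. Since $a^{00}=1$ on
$\bX$,
\begin{equation}\label{indicial}
(\rho^{-j}Q_\zeta\rho^jU)_\del=j(2s-j)\,w_\del\,U_\del,\qquad j\in\bbN_0 .
\end{equation}
Taking $j=0$, we obtain a family
$$
Q_\zeta:\calJ^\beta_1\to\calY^\beta:=\{F\in\calJ^\beta_{-1}:F_\del=0\}
$$
which is holomorphic in $(a,\zeta)\in\calM_\bbC^\alpha\times\bbC$. The two
spaces depend on neither $a$ nor $\zeta$.

The next lemma is a finite-order form of the usual formal series construction
\cite{GZ}.

\begin{lemma}\label{formal}
Let $0<\beta<\alpha$ and $2s\notin\{1,\dots,m\}$. Given $f\in C^\beta(\bX)$ and
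$F\in\calY^\beta$, there is $U\in\calJ_1^\beta$ with
$$
U_\del=f,\qquad Q_\zeta U-F\in\rho^\beta\calW_{-1}.
$$
It is unique modulo $\rho^\beta\calW_1$. It may be chosen as a bounded linear
function of $(f,F)$ that is holomorphic in $(a,\zeta)$.
\end{lemma}

\begin{proof}
Start with $U=\calE f$. Suppose $Q_\zeta U-F=\rho^jF_j$, with
$F_j\in\calJ_{-1}^{\beta-j}$ and $1\le j\le m$. Subtract
$\rho^j\calE[(F_j)_\del/(j(2s-j)w_\del)]$ from $U$. By (\ref{indicial}) and
Lemma \ref{spaces}(b), the new error lies in
$\rho^{j+1}\calJ_{-1}^{\beta-j-1}$. After $m$ steps it lies in
$\rho^\beta\calW_{-1}$. Uniqueness follows from (\ref{indicial}) by the same
induction.
\end{proof}

\section{Resolvent and scattering operator}\label{rsosec}

We will use the following facts about a smooth real metric when $\re\zeta>n/2$
\cite{MM}, \cite{GZ}. If $\lambda$ is not an $L^2$ eigenvalue, then $R_\zeta$
maps $\cinfd(X)$ into $\rho^\zeta\cinf(X)$. If it is an eigenvalue, then its
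eigenfunctions lie in $\rho^\zeta\cinf(X)$.

\begin{proposition}\label{fredholm}
Let $0<\beta<\alpha$, $a\in\calM_\bbC^\alpha$, and $\zeta\in\Omega_\beta$. Then
$Q_\zeta:\calJ_1^\beta\to\calY^\beta$ is Fredholm of index zero. It is
invertible for real $\zeta>n$.
\end{proposition}

\begin{proof}
Write $Q=Q_\zeta$ and fix $\beta'\in(m,\beta)$. The main step is the estimate
\begin{equation}\label{apriori}
\norm U_{\calJ_1^\beta}\le
C\bigl(\norm{QU}_{\calY^\beta}+\norm U_{\calJ_0^{\beta'}}\bigr).
\end{equation}

Cut off $T_pU$ away from $p$, so that it becomes a smooth function on $X$. By
(\ref{Qdef}), $(Q(U-T_pU))_{p,r}$ is $O(r^\beta)$ in $H^{-1}(B)$. So the Taylor
polynomial of $QU-QT_pU$ at $p$ is zero. For any relatively compact open subset
$K$ of the half-space and small $r$, it follows that
\begin{equation}\label{qrem}
\norm{(Q(U-T_pU))_{p,r}}_{H^{-1}(K)}\le
C_Kr^\beta\bigl(\norm{QU}_{\calY^\beta}+|T_pU|\bigr).
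\end{equation}
The rescaled operators are uniformly elliptic. Caccioppoli's inequality on each
box, and in the interior, now gives
\begin{equation}\label{cacc}
\norm U_{\calJ_1^\beta}\le
C\bigl(\norm{QU}_{\calY^\beta}+\norm U_{\calJ_0^\beta}\bigr).
\end{equation}

Suppose (\ref{apriori}) fails. Then there are $U_j$ of norm one in
$\calJ_1^\beta$, with $QU_j\to0$ in $\calY^\beta$ and $U_j\to0$ in
$\calJ_0^{\beta'}$. In particular $T_pU_j\to0$ uniformly in $p$. By
(\ref{cacc}) there are $p_j$, $r_j$ and $c>0$ such that
$$
V_j=r_j^{-\beta}(U_j-T_{p_j}U_j)_{p_j,r_j}
\quad\text{satisfies}\quad\norm{V_j}_{L^2(B)}\ge c .
$$
Convergence in $\calJ_0^{\beta'}$ forces $r_j\to0$. The $V_j$ are bounded in
$H^1(K)$ for every $K$. Pass to a subsequence for which $p_j\to p$ within one
chart, and $V_j\to V$ weakly in $H^1_{\rm loc}$ and strongly in
$L^2_{\rm loc}$. Then $V\ne0$. The rescaled coefficients converge locally
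uniformly to their values at $p$. So (\ref{qrem}) gives $L^0V=0$, where $L^0$ is
the model operator for $a(p)$.

The bounds on $U_j$ pass to the limit in two forms. First,
\begin{equation}\label{vanish}
\norm{V(r\,\cdot)}_{L^2(B)}\le r^\beta\quad\text{for all }r>0 .
\end{equation}
Second, for every $y$ and $r$ there is a polynomial $T$ of degree at most $m$
such that $\tilde V=V((0,y)+r\,\cdot)-T$ is $O(r^\beta)$ in $H^1(B)$, uniformly
in $y$ and $r$. Then $L^0\tilde V=-L^0T$ is $O(r^\beta)$ in $H^{-1}(B)$. It is a
polynomial of degree at most $m$, so it is $O(r^\beta)$ in every norm. Interior
elliptic estimates give $|\nabla^{m+1}V|\le Cx^{\beta-m-1}$. By Proposition
\ref{liouville}, $V$ is a polynomial of degree at most $m$. Since $m<\beta$,
(\ref{vanish}) implies $V=0$. This contradiction proves (\ref{apriori}).

By Lemma \ref{spaces}(c), $Q$ has closed range and finite-dimensional kernel.
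Its index is therefore constant on the connected set
$\calM_\bbC^\alpha\times\Omega_\beta$.

Let $\zeta>n$ be real. If $QU=0$, then $u=\rho^\zeta U$ has finite energy.
Pairing the equation with $\bar u$ gives
$$
\int\bigl(\rho^2wa(du,d\bar u)+\zeta(\zeta-n)w|u|^2\bigr)\rho^{-n-1}\,dz=0 .
$$
Taking real parts, we find $u=0$.

It remains to prove surjectivity in one case. Take a smooth real metric and
$\zeta>n$. By Lemma \ref{formal} it suffices to solve $QU=F$ for
$F\in\rho^\beta\calW_{-1}$. Cutting off and mollifying produces
$F_j\in\cinf_c(X^\circ)$ that are bounded in this space and converge to $F$ as
distributions. The functions $U_j=\rho^{-\zeta}R_\zeta(\rho^\zeta F_j/w)$ are
smooth on $X$ and solve $QU_j=F_j$. They are bounded in $\calJ_1^\beta$, because
$Q$ is injective with closed range. A subsequence converges weakly in
$H^1_{\rm loc}$. The limit lies in $\calJ^\beta_1$, as we see by extracting a
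limit of $T_pU_j$ for each $p$, and it solves $QU=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{fredholm} and analytic Fredholm theory, $Q_\zeta^{-1}$ is
meromorphic on $\Omega_\beta$, with poles of finite rank, for each
$a\in\calM_\bbC^\alpha$. The inverses for different $\beta$ agree, since the
spaces are nested. Define
\begin{equation}\label{Rdef}
R_\zeta(g)f=\rho^\zeta Q_\zeta^{-1}(\rho^{-\zeta}wf).
\end{equation}
For $\zeta>n$ this is the finite-energy solution of $P_\zeta u=f$. So
(\ref{Rdef}) continues the resolvent.

Given $\zeta_0$ and $M$, take $\beta<\alpha$ slightly larger than
$\max(0,2\re s_0)$. For $\zeta$ near $\zeta_0$, multiplication by
$\rho^{-\zeta}w$ maps $\rho^ML^2$ to $\rho^\beta\calW_0\subset\calY^\beta$, and
multiplication by $\rho^\zeta$ maps $\calJ_1^\beta$ to $\rho^{-M}L^2$. Both are
holomorphic in the parameters.

Choose complements to the kernel and the range of $Q$ at $(g_0,\zeta_0)$. Nearby,
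the Schur complement formula gives $Q^{-1}=A_0+A_1A^{-1}A_2$. Here all four
families are holomorphic, and $A$ is a square matrix that is invertible exactly
when $Q$ is. Set $\Theta=\det A$.

For the last assertion, suppose that $2s_0\notin\bbN$ and that $Q_{\zeta_0}$ is
not invertible. Let $\Pi\neq0$ be the leading Laurent coefficient of
$Q_\zeta^{-1}$ at $\zeta_0$, so that $\Pi Q_{\zeta_0}=0$. If $R_\zeta$ had no
pole at $\zeta_0$, then $\Pi$ would annihilate
$\rho^{-\zeta_0}w\,\cinf_c(X^\circ)$. For $\beta'$ slightly smaller than
$\beta$, the operator $\Pi$ is continuous in the $\calY^{\beta'}$ norms, and
these functions approximate every element of $\rho^\beta\calW_{-1}$ in
$\calY^{\beta'}$. So $\Pi$ would vanish on $\rho^\beta\calW_{-1}$. Lemma
\ref{formal} would then give $\Pi=0$.
\end{proof}

\begin{theorem}\label{scthm}
Let $\beta,\beta'\in(0,\alpha)$ be nonintegers. For $g\in\calM^\alpha$ the
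scattering operator is defined as a map
$$
S_\zeta(g):C^\beta(\bX)\to C^{\beta'}(\bX),\qquad
0<\beta'+2\re\zeta-n<\beta,\quad 2\zeta\notin\bbZ .
$$
It is jointly meromorphic in $(g,\zeta)$, and holomorphic wherever $\zeta$ is
not a pole of $R_\cdot(g)$.
\end{theorem}

\begin{proof}
Given $f$, use Lemma \ref{formal} to find $F\in\calJ_1^\beta$ with $F_\del=f$
and $Q_{n-\zeta}F\in\rho^\beta\calW_{-1}$. The inequalities say that
$\zeta\in\Omega_{\beta'}$ and that $\rho^{2s}Q_{n-\zeta}F\in\calY^{\beta'}$. Put
$$
F'=-Q_\zeta^{-1}\rho^{2s}Q_{n-\zeta}F,\qquad S_\zeta f=F'_\del .
$$
Then $\rho^{n-\zeta}F+\rho^\zeta F'$ is annihilated by $wP_\zeta$. Changing $F$
by an element of $\rho^\beta\calW_1$ changes $F'$ by an element of
$\rho^{\beta'}\calW_1$. So $S_\zeta f$ is well defined, and for smooth data it
is the usual scattering operator. Every factor other than $Q_\zeta^{-1}$ is
holomorphic.
\end{proof}

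The points $\frac n2-k$, $k\in\bbN$, are special. Suppose $g$ is smooth and
$Q_{n/2\pm k}$ are both invertible, for some $\beta>2k$. Since
$\rho^{n/2+k}\cinf\subset\rho^{n/2-k}\cinf$, we have $R_{n/2-k}=R_{n/2+k}$ on
$\cinfd(X)$. Among such metrics, $R_{n/2-k}$ is therefore continuous in
$C^\alpha$ for every $\alpha>0$.

\section{Analyticity of the kernels}\label{kersec}

In this section all metrics are smooth, and $\zeta\notin\frac12(n-\bbN)$ is
fixed.

\subsection{The kernel space}
The stretched product $\sxx$ is $X\times X$ blown up along the diagonal of
$\bX\times\bX$. Near the resulting front face we use the coordinates $y'$, $r$,
$\theta$, where
$$
\omega=(x,y-y',x'),\qquad r=|\omega|,\qquad\theta=\omega/r .
$$
The left, right and front faces have defining functions $\phi_l,\phi_r,\phi_f$,
given locally by $x/r$, $x'/r$, $r$. The space $\calK_\zeta$ consists of the
kernels
\begin{equation}\label{Kdef}
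G_0+(\phi_l\phi_r)^\zeta G_1+(\rho\rho')^\zeta(G_2+G_3\log\phi_f).
\end{equation}
Here $G_0$ is conormal of order $-2$ to the lifted diagonal and flat at the left
and right faces, $G_1\in\cinf(\sxx)$, and $G_2,G_3\in\cinf(X\times X)$. We
require $G_3=0$ unless $2\zeta\in\bbZ$. The quotient topology makes
$\calK_\zeta$ a Fr\'echet space. When $2\zeta\in\bbZ$, the class used in
\cite{B} is the closed subspace on which the logarithmic coefficients vanish.

We take kernels with respect to $dg=\rho^{-n-1}w\,dz$. The half-density
convention of \cite{B} differs by a smooth factor that is holomorphic in $a$.

\subsection{Locality}
Fix $\beta>\max(0,2\re s)$. Let $\calO_X$ be the set of smooth complex metrics
for which $Q_\zeta:\calJ_1^\beta\to\calY^\beta$ is invertible. It is open in the
$C^{m+1}$ topology, and it contains every smooth real metric for which $\zeta$
is not a pole. On $\calO_X$ the operator remains invertible when $\beta$ is
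increased, because its index is zero and its kernel cannot grow.

Let $G_a$ be the kernel of (\ref{Rdef}). It is symmetric, and it is natural
under diffeomorphisms. Both properties hold for $\zeta>n$ and persist by
continuation. On compact subsets of $X^\circ$, the usual elliptic parametrix
shows that $G_a$ is a pseudodifferential kernel of order $-2$, with seminorms
locally bounded in $a$. So it is holomorphic in that class.

\begin{lemma}\label{local}
\textup{(a)} Off the diagonal of $X\times X$, the function
$(\rho\rho')^{-\zeta}G_a$ is smooth up to the boundary. It is holomorphic in
$a\in\calO_X$ in the $\cinf$ topology.

\textup{(b)} Let $X$ and $\tilde X$ have a common open subset $V$, which may
meet the boundary. If $a\in\calO_X$ and $\tilde a\in\calO_{\tilde X}$ agree on
$V$, then $(\rho\rho')^{-\zeta}(G_a-G_{\tilde a})\in\cinf(V\times V)$. It is
holomorphic on the set of such pairs $(a,\tilde a)$.
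\end{lemma}

\begin{proof}
In (a) let $V_1,V_2$ be disjoint open sets, and in (b) let $V_1=V_2=V$. Call the
kernel in question $K$. Let $f\in\rho^{\zeta+\beta}L^2$ be supported in a fixed
compact subset of $V_2$. Let $U$ be $\rho^{-\zeta}R_\zeta f$ in (a), and the
difference of the two such functions in (b). Then $Q_\zeta U=0$ on $V_1$. For
$\chi\in\cinf_c(V_1)$ we have $\chi U\in\calJ_1^\beta$ and
$$
Q_\zeta(\chi U)=[Q_\zeta,\chi]U\in\rho\calJ_0^\beta\subset\calY^{\beta+1}.
$$
Hence $\chi U\in\calJ_1^{\beta+1}$. By iteration,
$\chi U\in\calJ_1^{\beta+l}$ for all $l$. Interior estimates bound
$(U-T_pU)_{p,r}$ in every $C^j(B)$, uniformly in $r$. Interpolating with the
bound $O(r^{\beta+l})$ in $L^2(B)$ shows that all derivatives of $U$ are locally
bounded on $V_1$, up to the boundary.

Thus $f\mapsto U$ is bounded into $\cinf(V_1)$. By duality there is an integer
$M$, independent of the multi-index $\mu$, such that
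$(\rho')^M\del_z^\mu K\in L^2_{\rm loc}(V_1\times V_2,dz\,dz')$. By symmetry the
same holds with $z$ and $z'$ exchanged. So all pure $z$-derivatives and all pure
$z'$-derivatives of $(\rho\rho')^MK$ are locally in $L^2$. Localize, extend
across $x=0$ and $x'=0$ by Seeley's operator, and take the Fourier transform.
This shows that $(\rho\rho')^MK$ is smooth. It vanishes to order $M$ at $\rho=0$
and at $\rho'=0$, so $K$ is smooth as well.

All these bounds are locally uniform in the metrics, and $K$ is holomorphic as a
distribution in the interior. So it is holomorphic in $\cinf$.
\end{proof}

By Cauchy's estimates and the chain rule, Lemma \ref{local} also applies to
families. A family of metrics that is smooth in auxiliary parameters gives
kernels that are smooth in those parameters and holomorphic in the family.

\subsection{The front face}
We will write $G_a$ as an integral over scales, and evaluate it with the
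following lemma. Smooth dependence on $y'$ is understood.

\begin{lemma}\label{integral}
Let $k(t;\omega)$ be smooth for $0\le t\le1$, $|\omega|\le1$, $x,x'\ge0$. Then
for $r\le\frac12$,
$$
I:=\int_r^1t^{-2\zeta}k(t;\omega/t)\,\frac{dt}t
=r^{-2\zeta}A_1(r,\theta)+A_2(\omega)+A_3(\omega)\log r,
$$
where the $A_j$ are smooth, and $A_3=0$ unless $2\zeta\in\bbZ$.
\end{lemma}

\begin{proof}
Extend $k$ smoothly to $t\ge0$, with compact support in $t$. Replacing the upper
limit by $\infty$ changes $I$ by a smooth function of $\omega$. Write
$$
k=\sum_{|\mu|<N}k_\mu(t)\omega^\mu+\sum_{|\mu|=N}k_\mu(t;\omega)\omega^\mu .
$$
Taylor expansion in $t$ shows that a term of the first sum contributes
$$
\omega^\mu\int_r^\infty t^{-2\zeta-|\mu|}k_\mu(t)\,\frac{dt}t
=\omega^\mu(c_\mu+c'_\mu\log r)+r^{-2\zeta}\theta^\mu e_\mu(r).
$$
Here $e_\mu$ is smooth, and $c'_\mu=0$ unless $2\zeta+|\mu|\in\bbN_0$. With
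$t=r/u$, a term of the second sum contributes
$$
r^{-2\zeta}\theta^\mu\int_0^1u^{2\zeta+N-1}k_\mu(r/u;u\theta)\,du .
$$
This integral is $C^l$ in $(r,\theta)$ for $l<N+2\re\zeta$. By Borel's lemma,
choose $A_2\sim\sum c_\mu\omega^\mu$ and $A_3\sim\sum c'_\mu\omega^\mu$. Since
$N$ is arbitrary, $r^{2\zeta}(I-A_2-A_3\log r)$ is smooth in $(r,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kerthm}]
By a partition of unity on $X\times X$ and the preceding subsection, it suffices
to work near $(p,p)$ with $p\in\bX$. Let $a_0$ correspond to $g_0$. After a
linear change of coordinates and a dilation, we may assume that the chart
contains $\{|z|\le10\}$, and that $a_0$ is as close there to the identity matrix
$I_0$ in $C^{m+1}$ as we wish. The same then holds for $a$ near $a_0$.

Let $\chi\in\cinf_c(\{|z|<5\})$ equal $1$ on $|z|\le4$. For $|y'|\le1$,
$0\le t\le1$ and $|\nu-1|\le\frac1{10}$, set
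$$
a_{y',t,\nu}(z)=I_0+\chi(z/\nu)\bigl[a((0,y')+tz)-I_0\bigr].
$$
These are complex metrics on $\bbB$ that are close to the hyperbolic one, so
they lie in $\calO_\bbB$. The family is smooth in its parameters, down to $t=0$,
and affine in $a$. For $\omega=(x,v,x')$ define
$$
\Gamma(y',t,\nu;\omega)=G_{a_{y',t,\nu}}\bigl((x,v),(x',0)\bigr),\qquad
H(t)=\Gamma(y',t,1;\omega/t).
$$
With $v=y-y'$ and $r\le\frac12$, we have
\begin{equation}\label{scales}
G_a=H(r)+\int_r^1H'(t)\,dt+(G_a-H(1)).
\end{equation}
We show that each term is holomorphic in $a$ with values in $\calK_\zeta$.

The first term is $\Gamma(y',r,1;\theta)$. It is a family of kernels, smooth in
$(y',r)$, restricted to the quarter sphere $|\theta|=1$. This quarter sphere
meets the diagonal transversally, at one interior point. By interior regularity
and Lemma \ref{local}(a), the term has the form
$G_0+(\phi_l\phi_r)^\zeta G_1$, with holomorphic pieces.

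After a translation, $H(1)$ is the kernel for a metric on $\bbB$ that depends
smoothly on $y'$ and agrees with $a$ on $|z|<3$. By Lemma \ref{local}(b), the
third term is holomorphic in $(xx')^\zeta\cinf$.

For the second term, invariance under dilations gives
$H(\nu t)=\Gamma(y',t,\nu;\omega/t)$. The metrics $a_{y',t,\nu}$ and
$a_{y',t,1}$ agree on $|z|<3$. Apply Lemma \ref{local}(b) and differentiate at
$\nu=1$. We obtain
$$
tH'(t)=(xx')^\zeta t^{-2\zeta}k(y',t;\omega/t),
$$
where $k$ is smooth and is holomorphic in $a$ in the $\cinf$ topology. By Lemma
\ref{integral}, the linear map taking $k$ to the localized integral in
(\ref{scales}) has values in $\calK_\zeta$. It is continuous into distributions
on the interior, so it is continuous into $\calK_\zeta$ by the closed graph
theorem. This proves the assertion about $R_\zeta$.

Now let $2\zeta\notin\bbZ$. Up to a factor depending only on $\zeta$, the kernel
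of $S_\zeta$ with respect to $dh|_\bX$ is the restriction of
$(\rho\rho')^{-\zeta}G_a$ to $\rho=\rho'=0$ \cite{JS}, \cite[\S4]{B}. By
(\ref{Kdef}) this restriction is $\phi_f^{-2\zeta}G_1+G_2$, where the power is
defined as a distribution by analytic continuation. The restriction is a
continuous linear map $\calK_\zeta\to\Psi^{2\zeta-n}(\bX)$, and the boundary
density is holomorphic in $a$. This gives the holomorphic extension of
$S_\zeta$.
\end{proof}

\section{Failure of continuity}\label{sharpsec}

Let $g$ be smooth and real, and suppose that $2s\notin\bbZ$ and
$\gamma:=2\re s\ge\alpha$. Put $\sigma=\min(1,\gamma)$ and $D=x\del_x$. In the
collar,
$$
L:=x^{-\zeta}P_\zeta x^\zeta=-D(D-2s)+xL_1,
$$
where $L_1$ is a polynomial in $D$ and $\del_y$ with smooth coefficients. Let
$\calB^\tau$ be the Fr\'echet space of smooth functions $W$ on $0<x\le1$ for
which every $x^{-\tau}D^j\del_y^\mu W$ is bounded. For functions on $X^\circ$,
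convergence in $\calB^\tau$ will include $\cinf$ convergence away from $\bX$.
The operator
$$
JW(x)=-\frac1{2s}\int_0^x\bigl((x/x')^{2s}-1\bigr)W(x')\,\frac{dx'}{x'}
$$
commutes with $D$ and $\del_y$, is continuous on $\calB^\tau$ for $\tau>\gamma$,
and is a right inverse of $-D(D-2s)$.

The next proposition shows that a perturbation which is small in $C^\alpha$ can
absorb the incoming part of a solution.

\begin{proposition}\label{absorb}
Let $u=\rho^\zeta F+\rho^{n-\zeta}F'$, with $F,F'\in\cinf(X)$, satisfy
$P_\zeta u\in\cinfd(X)$. Assume that $F|_\bX$ is a nonzero real constant, and
that $F$ and $F'$ are real if $\zeta$ is real. Then there are real functions
$\varphi_N\in\cinf_c(X^\circ)$, tending to zero in $C^\alpha(X)$, with the
following property. For any $\beta>\gamma$ and any $M$, there are
$u_N\in\rho^\zeta\calJ_1^\beta\cap\cinf(X^\circ)$ such that
$$
u_N\to u\ \text{ in }\cinf(X^\circ),\qquad
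P_\zeta(e^{2\varphi_N}g)u_N\to P_\zeta u\ \text{ in }\calB^M .
$$
\end{proposition}

\begin{proof}
Write $f=F|_\bX$ and $q=F'|_\bX$. Choose a real $\chi\in\cinf_c(1,2)$ with
integral one, and put
$$
\varphi_N=N^{-1}\chi_N(x)\re\bigl(c(y)x^{2s}\bigr),\qquad
\chi_N(x)=\chi(-N^{-1}\log x),
$$
where $c\in\cinf(\bX)$ will be chosen below. This function is supported in the
shell $e^{-2N}\le x\le e^{-N}$. It is $O(1/N)$ in $\calB^\gamma$, and hence in
$C^\alpha$. With $\psi_N=e^{(n-1)\varphi_N/2}$, the conformal change formula is
\begin{equation}\label{conf}
\begin{gathered}
P_\zeta(e^{2\varphi_N}g)=e^{-2\varphi_N}\psi_N^{-1}(P_\zeta+V_N)\psi_N,\\
V_N=-\psi_N^{-1}\Delta_g\psi_N-\lambda(e^{2\varphi_N}-1).
\end{gathered}
\end{equation}
The linear part of $V_N$ is $-(\frac{n-1}2\Delta_g+2\lambda)\varphi_N$, and
$\Delta_g=-D(D-n)$ to leading order. Therefore
\begin{equation}\label{VN}
V_NF=-\frac{f\chi_N}{2N}\bigl(\kappa\,c\,x^{2s}+\kappa'\,\bar c\,x^{2\bar s}\bigr)
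+O(N^{-2})\quad\text{in }\calB^\gamma,
\end{equation}
with the error supported in the shell. Here
$$
\kappa=(n-1)s(n-2s)+2\lambda=n\zeta(2s+1)\ne0,
$$
and $\kappa'$ is a constant that equals $\kappa$ when $s$ is real.

Set $W_N^0=-J(V_NF)$. The shell has length $N$ for the measure $dx/x$, so
$W_N^0$ is bounded in $\calB^\gamma$. We have $N^{-1}\int\chi_N\,dx/x=1$, while
$N^{-1}\int\chi_Nx^{2\bar s-2s}\,dx/x\to0$ if $s$ is not real. So, by
(\ref{VN}), $W_N^0$ converges locally in $\cinf$ on $x>0$. The limit is
$-f\kappa c\,x^{2s}/(4s)$ if $s$ is not real, and $-f\kappa c\,x^{2s}/(2s)$ if
$s$ and $c$ are real. Choose $c$ so that the limit is $W^0:=qx^{2s}$. The
uniform bound then gives $W_N^0\to W^0$ in $\calB^{\gamma-\sigma/2}$.

Define recursively
$$
W_N^{j+1}=-J(xL_1+V_N)W_N^j,\qquad W^{j+1}=-JxL_1W^j .
$$
Every $W_N^j$ vanishes for $x<e^{-2N}$. Since $V_N\to0$ in $\calB^\gamma$,
induction gives
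\begin{equation}\label{Wconv}
W_N^j\to W^j\quad\text{in }\calB^{\gamma+(j-1/2)\sigma}.
\end{equation}
At each step $J$ is applied on a space $\calB^\tau$ with $\tau>\gamma$, as
required.

Because $2s\notin\bbZ$, both $LF$ and $L(x^{2s}F')$ are flat at $x=0$. Also
$W^j\in x^{2s+j}\cinf$ and $L\sum_{j\le l}W^j=xL_1W^l$. Comparing Taylor
coefficients gives
$$
Z:=x^{2s}F'-\sum_{j\le l}W^j\in x^{2s+l+1}\cinf .
$$
Take $l$ large. Let $\vartheta(x)$ be a cutoff that equals one near $0$ and is
supported in $x<1$. With $U=\rho^{-\zeta}u$, put
$$
U_N=U+\vartheta\sum_{j\le l}(W_N^j-W^j),\qquad
u_N=\psi_N^{-1}\rho^\zeta U_N .
$$
For $x<e^{-2N}$ we have $U_N=F+Z$, so $U_N\in\calJ_1^\beta$. Where
$\vartheta=1$,
$$
(L+V_N)U_N-LU=(xL_1+V_N)W_N^l-xL_1W^l+V_NZ .
$$
By (\ref{Wconv}) this tends to zero in $\calB^{l\sigma}$. Elsewhere $V_N=0$ for
large $N$, and $U_N\to U$ in $\cinf$. The result now follows from (\ref{conf}).
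\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
(i) Since $2s\notin\bbZ$, the formal series construction gives $F\in\cinf(X)$
with $F|_\bX=1$ and $P_\zeta(\rho^\zeta F)\in\cinfd(X)$. We may take $F$ real if
$\zeta$ is real. If $\lambda$ is not an eigenvalue, apply Proposition
\ref{absorb} to
$$
u=\rho^\zeta F-R_{n-\zeta}P_\zeta(\rho^\zeta F),
$$
which is nonzero and solves $P_\zeta u=0$. If $\lambda$ is an eigenvalue, let
$u\in\rho^{n-\zeta}\cinf(X)$ be a real eigenfunction. Apply the proposition to
$u+\epsilon\rho^\zeta F$, and let $\epsilon\to0$.

In either case, a diagonal argument gives metrics $g_j=e^{2\varphi_j}g\to g$ in
$C^\alpha$ and functions $u_j\in\rho^\zeta\calJ_1^\beta$, with $\beta>\gamma$
fixed. We have $u_j\to u$ in $\cinf(X^\circ)$. The functions
$f_j=P_\zeta(g_j)u_j$ lie in $\calB^j$, and their first $j$ seminorms in that
space are less than $1/j$.

The operator $Q_\zeta$ for $e^{2\tau\varphi_j}g$ is analytic in the real
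parameter $\tau$, and invertible at $\tau=0$. So it is invertible outside a
discrete set of $\tau$. Since $\varphi_j$ has compact support in $X^\circ$,
replacing it by $\tau\varphi_j$ with $\tau$ close enough to $1$ preserves the
bounds on $f_j$. We may therefore assume that $\zeta$ is not a pole for $g_j$.
Then $R_\zeta(g_j)f_j=u_j$ for large $j$, by (\ref{Rdef}).

Finally, cut off $f_j$ very near $\bX$. This changes $f_j$ arbitrarily little in
$\calB^{j-1}$. It therefore changes $R_\zeta(g_j)f_j$ arbitrarily little in
$L^2_{\rm loc}$. The resulting functions have compact support and tend to zero
in $\cinfd(X)$.

(ii) The asymptotically hyperbolic metrics in the $C^\alpha$ closure of the
smooth ones form a Baire space. Consider discs $\Delta$ that avoid the real axis
and are centered on $\re\zeta=\frac{n-\alpha}2$, with rational radius and
rational imaginary part of the center. Let $\norm\cdot_M$, $M\in\bbN$, be
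increasing norms defining the topology of $\cinfd(X)$. Let $\calZ(\Delta,M)$ be
the set of $g$ such that, for all $f,f'\in\cinf_c(X^\circ)$, the function
$$
\zeta\mapsto\int f'\,R_\zeta(g)f\,dz
$$
extends holomorphically from the right half of $\Delta$ to all of $\Delta$, and
is bounded there by $M\norm f_M\norm{f'}_M$.

This set is closed, by Theorem \ref{mainthm} and Montel's theorem. If it had
interior, it would contain a $C^\alpha$ neighborhood of a smooth metric. For the
smooth metrics in that neighborhood, the center $\zeta$ of $\Delta$ would not be
a pole, and the stated bound would hold at $\zeta$. This contradicts (i). So the
union of the countably many sets $\calZ(\Delta,M)$ is meager.

A meromorphic continuation of the kernel across some point of the line would be
holomorphic near the closure of one of these discs. By the Banach--Steinhaus
theorem, $g$ would then lie in some $\calZ(\Delta,M)$.
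\end{proof}

\end{document}
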